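\documentclass[12pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\begin{center}\large\bf
An integral equation approach to strong asymptotics\\ for the modified Jacobi weight
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Kuijlaars, McLaughlin, Van Assche and Vanlessen used a matrix
Riemann--Hilbert problem to find complete asymptotic expansions for the orthogonal
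polynomials of the weight $(1-x)^\alpha(1+x)^\beta h(x)$, where $\alpha,\beta>-1$
and $h$ is positive and analytic on $[-1,1]$. We give a short proof of their
theorems on the polynomials, the leading coefficients and the recurrence
coefficients. By the Christoffel--Darboux formula, the $n$th polynomial is a
combination of two consecutive Jacobi polynomials. The two multipliers solve a
Fredholm equation, and a Neumann series expands them to all orders. The expansion
off the interval needs no Bessel functions and no local construction at the
endpoints, and the explicit correction terms are found by hand.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

This paper is about the polynomials orthogonal on $[-1,1]$ for the weight
\begin{equation}\label{w}
 w(x)=w_0(x)h(x),\qquad w_0(x)=(1-x)^\alpha(1+x)^\beta ,
\end{equation}
where $\alpha,\beta>-1$ and $h$ is positive and real analytic on $[-1,1]$. When
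$h\equiv1$, their behavior for large degree is classical to all orders
\cite[\S8.21]{Szego}. For general $h$, the theory of Bernstein and Szeg\H{o}
gives the leading term \cite[Chapter XII]{Szego}. Complete expansions are due to
Kuijlaars, McLaughlin, Van Assche and Vanlessen \cite{KMVV}, who applied the
Deift--Zhou steepest descent method to the Riemann--Hilbert problem of Fokas, Its
and Kitaev. Their proof opens a lens, builds one outer and two Bessel
parametrices, and follows the singularities at $\pm1$ through three
transformations. The higher correction terms are obtained by computer algebra.

Dea\~no, Huybrechs and Opsomer \cite{DHO} later streamlined the computation of the
terms, starting from the same analysis. For $\alpha=\beta$ and $h=e^{-tx^2}$, Min
and Chen \cite{MC} computed terms from a difference equation, taking the existence
of the expansion from \cite{KMVV}. Conway and Deift \cite{CD} and Piorkowski
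\cite{Pio} showed how to avoid local parametrices within the Riemann--Hilbert
method, and Yattselev \cite{Yat} treated $\alpha,\beta=\pm\frac12$ with $h$ of
finite smoothness. These three papers aim at less regular weights and do not give
expansions to all orders. We know of no earlier proof of the general theorems of
\cite{KMVV} outside the Riemann--Hilbert method.

Our proof starts from an old identity, which compares the polynomials for $w_0h$
and $w_0$ through the Christoffel--Darboux kernel. Korous used it to bound
orthogonal polynomials \cite[Theorem 7.1.3]{Szego}. It is a form of the integral
equation method of Bernstein, see \cite[Chapter XII]{Szego} and also \cite{Nut}.
What we add is to read the identity as an equation for the multipliers of two
consecutive Jacobi polynomials. These multipliers do not oscillate and are analytic
at $\pm1$, and the operator in their equation has an expansion in norm.

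Let $\pi_n$ be the monic and $\gamma_n\pi_n$ the orthonormal polynomials for $w$,
with $\gamma_n>0$, and let
\begin{equation}\label{rec}
 \pi_{n+1}(z)=(z-b_n)\pi_n(z)-a_n^2\pi_{n-1}(z).
\end{equation}
For $z\notin[-1,1]$ put $\varphi(z)=z+(z^2-1)^{1/2}$, where $(z^2-1)^{1/2}\sim z$
at infinity, and
\[
 D(z)=\exp\left(\frac{(z^2-1)^{1/2}}{2\pi}\int_{-1}^1
 \frac{\log w(x)}{\sqrt{1-x^2}}\frac{dx}{z-x}\right),\qquad D_\infty=D(\infty).
\]
The correction terms are shortest in the following notation. The signs $\pm$ refer
to the endpoints $\pm1$, and $\sum_\pm$ is the sum over both signs.

\begin{definition}
With a positively oriented contour close to $[-1,1]$, let
\[
 c_0=\frac1{2\pi i}\oint\frac{\log h(s)}{(s^2-1)^{1/2}}\frac{ds}{s-1},\qquad
 d_0=\frac1{2\pi i}\oint\frac{\log h(s)}{(s^2-1)^{1/2}}\frac{ds}{s+1}.
\]
We set $\sigma=\alpha+\beta$ and
\begin{gather*}
 m_+=\frac{4\alpha^2-1}8,\qquad m_-=\frac{4\beta^2-1}8,\qquad
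 X_\pm=\frac1{\pm\varphi(z)-1},\\
 t_+=\frac{c_0}2,\qquad t_-=-\frac{d_0}2,\qquad \nu_\pm=\frac\sigma2+t_\pm .
\end{gather*}
\end{definition}

We say that a sequence $f_n$ in a Banach space \emph{has an expansion} if there are
elements $f^{(k)}$ with $\|f_n-\sum_{k<M}f^{(k)}n^{-k}\|=O(n^{-M})$ for every $M$.
For functions we use the supremum norm on the set indicated. The five theorems
below are Theorems 1.4, 1.6, 1.10, 1.12 and 1.13 of \cite{KMVV}, with one sign
corrected (Remark \ref{sign}). All their expansions can be computed explicitly by
the recursions in the proofs.

\subsection{Asymptotics for the polynomials off the interval}

\begin{theorem}\label{Tout}
Uniformly on compact subsets of $\overline{\mathbb C}\setminus[-1,1]$,
\[
 \frac{2^n\pi_n(z)}{\varphi(z)^n}\sim\frac{D_\infty}{D(z)}
 \frac{\varphi(z)^{1/2}}{\sqrt2\,(z^2-1)^{1/4}}
 \left[1+\sum_{k\ge1}\frac{\Pi_k(z)}{n^k}\right].
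\]
Each $\Pi_k$ is a rational function of $\varphi(z)$, analytic off $[-1,1]$ and zero
at infinity. In particular
\[
 \Pi_1=-\sum_\pm m_\pm X_\pm,\qquad
 \Pi_2=\tfrac12\Pi_1^2+\sum_\pm m_\pm\left(\nu_\pm X_\pm-\tfrac12X_\pm^2\right).
\]
\end{theorem}

\subsection{Asymptotics for leading and recurrence coefficients}

\begin{theorem}\label{Tgamma}
We have $\sqrt\pi D_\infty2^{-n}\gamma_n\sim1+\sum_{k\ge1}\Gamma_kn^{-k}$, where
\[
 \Gamma_1=-\tfrac12(m_++m_-),\qquad
 \Gamma_2=\tfrac12\Gamma_1^2+\tfrac14\sum_\pm m_\pm(2\nu_\pm+1).
\]
\end{theorem}

\begin{theorem}\label{Trec}
We have $a_n\sim\frac12+\sum_{k\ge2}A_kn^{-k}$ and $b_n\sim\sum_{k\ge2}B_kn^{-k}$,
where
\begin{align*}
 A_2&=-\tfrac14(m_++m_-), & B_2&=\tfrac12(m_--m_+),\\
 A_3&=\tfrac12\sum_\pm m_\pm\nu_\pm, & B_3&=\tfrac12\sum_\pm\pm m_\pm(2\nu_\pm+1),\\
 A_4&=-\tfrac1{16}\sum_\pm m_\pm(12\nu_\pm^2+1)-\tfrac14m_+m_-, &
 B_4&=-\tfrac12\sum_\pm\pm m_\pm(3\nu_\pm^2+3\nu_\pm+1).
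\end{align*}
\end{theorem}

\begin{remark}\label{sign}
Using $2\alpha^2+2\beta^2=4(m_++m_-)+1$ and $(X_+-X_-)^2=1/(z^2-1)$, one finds that
these are the formulas in the arXiv version of \cite{KMVV}, with $d_0$ replaced by
$-d_0$. Symmetry forces this change. If $\alpha=\beta=0$ and $h=e^{2x^2}$, then
$b_n=0$ and $c_0=-d_0=2$, while the formula printed there gives $B_3=-\frac14$. We
claim no priority for the correction. The relation $d_0=-c_0$ for even $h$ is noted
in \cite{DHO}, and our $A_2,A_3,A_4$ agree with \cite[Theorem 3.1]{MC}.
\end{remark}

\subsection{Asymptotics for the polynomials on the interval}

For $x=\cos\theta$ with $0<\theta<\pi$, let
\[
 \psi=\frac{\sigma\theta-\alpha\pi}2+\frac{\sin\theta}{2\pi}\,
 \mathrm{p.v.}\!\int_{-1}^1\frac{\log h(t)}{\sqrt{1-t^2}}\frac{dt}{t-x},\qquad
 \chi_{1,2}=\psi+\frac{\alpha\pi}2\pm\frac\theta2 .
\]

\begin{theorem}\label{Tbulk}
On every compact subset of $(-1,1)$,
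\begin{align*}
 \pi_n(x)=\frac{\sqrt2D_\infty}{2^n\sqrt{w(x)}(1-x^2)^{1/4}}
 \Big[&E_{1,n}(x)\cos\big((n+\tfrac12)\theta+\psi-\tfrac\pi4\big)\\
 &+E_{2,n}(x)\cos\big((n-\tfrac12)\theta+\psi-\tfrac\pi4\big)\Big],
\end{align*}
where $E_{1,n}=1+O(1/n)$ and $E_{2,n}=O(1/n)$ have expansions on that set.
\end{theorem}

\begin{theorem}\label{Tedge}
Let $0<\delta<2$. On $(1-\delta,1)$,
\[
 \pi_n(x)=\frac{D_\infty\sqrt{\pi n\theta}}{2^n\sqrt{w(x)}(1-x^2)^{1/4}}
 \sum_{j=1}^2\widehat E_{j,n}(x)
 \big(\cos\chi_j\,J_\alpha(n\theta)+\sin\chi_j\,J_\alpha'(n\theta)\big),
\]
where $J_\alpha$ is the Bessel function, and $\widehat E_{1,n}=1+O(1/n)$ and
$\widehat E_{2,n}=O(1/n)$ have expansions on $(1-\delta,1)$.
\end{theorem}

The reflection $x\mapsto-x$ gives the corresponding statement at $-1$.

\subsection{Overview of the rest of the paper}

Section 2 draws two consequences from the Jacobi recurrence. Section 3 sets up and
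solves the integral equation, which is the heart of the proof. The existence of the
expansion in Theorem \ref{Tout} then takes a few lines, in Section 4.1. The rest of
Section 4 computes the coefficients, and Section 5 deals with the interval.

No result of \cite{KMVV} is used. From the theory of Jacobi polynomials we take
only explicit formulas and Darboux's leading term. We use freely that expansions
survive sums, products, bounded linear maps, shifts of $n$, composition with
analytic functions, and inversion when the limit is invertible. Also, if
$f_n=O(n^{-2})$ has an expansion, then so has $\sum_{k>n}f_k$.

\section{Asymptotics for Jacobi polynomials}

We work in the variable $\zeta=1/\varphi(z)$, so that $z=(\zeta+\zeta^{-1})/2$ and
$X_\pm=\pm\zeta/(1\mp\zeta)$. The quantity to be expanded is
\[
 F_n(\zeta)=2^n\pi_n(z)\,\zeta^n(1-\zeta^2)^{1/2}\,\frac{D(z)}{D_\infty},
\]
and Theorem \ref{Tout} says that $F_n\sim1+\sum\Pi_kn^{-k}$. The function $F_n$ is
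analytic and has no zeros in $|\zeta|<1$, and $F_n(0)=1$. In terms of
$\tau_n=F_{n-1}/F_n-1$ and $\epsilon_n=4a_n^2-1$, the recurrence (\ref{rec}) reads
\begin{equation}\label{ric}
 \frac{\tau_{n+1}}{1+\tau_{n+1}}=\zeta^2\tau_n+2b_n\zeta+\epsilon_n\zeta^2(1+\tau_n).
\end{equation}

A superscript $0$ marks quantities that belong to $w_0$. We write $Q_n=2^n\pi_n^0$,
$\kappa_n=\int Q_n^2w_0\,dx$ and $N=n+\sigma/2$. The classical formulas
\cite[(4.3.3), (4.5.1), (4.21.6)]{Szego} give $\kappa_n\to2^{-\sigma}\pi$ and
\begin{equation}\label{jac}
 2b_n^0=\frac{m_--m_+}{N(N+1)},\qquad
 \epsilon_n^0=\frac{\kappa_n}{\kappa_{n-1}}-1
 =\frac{(m_+-m_-)^2-4(m_++m_-)N^2}{N^2(4N^2-1)} .
\end{equation}
We have $D^0(z)=(z-1)^{\alpha/2}(z+1)^{\beta/2}\zeta^{\sigma/2}$ and
$D^0_\infty=2^{-\sigma/2}$. Darboux's formula \cite[Theorem 8.21.7]{Szego} states
that $F_n^0\to1$ locally uniformly in $|\zeta|<1$.

Let $\cR$ be the algebra of rational functions of $\zeta$ with no poles in
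$\overline{\mathbb C}$ other than $\pm1$. The first lemma is a simple case of a
known principle for smooth recurrences, cf.\ \cite{MN}. By (\ref{jac}) it applies
to $w_0$. Later we apply it to $w$ as well.

\begin{lemma}\label{Lric}
Suppose that $F_n\to1$ locally uniformly, and that $b_n$ and $\epsilon_n$ are
$O(n^{-2})$ and have expansions. Then $\tau_n$ and $F_n$ have expansions on every
disk $|\zeta|\le r<1$, with coefficients in $\cR$, and $\tau_n=O(n^{-2})$.
\end{lemma}

\begin{proof}
Insert a formal series $\sum_{k\ge1}\tau^{(k)}n^{-k}$ in (\ref{ric}). At order $k$
we obtain $(1-\zeta^2)\tau^{(k)}$ as a polynomial in the earlier $\tau^{(j)}$, whose
coefficients are polynomials in $\zeta$ of degree at most two. So there is a formal
solution, with $\tau^{(k)}\in\cR$ and $\tau^{(1)}=0$.

For large $n$ and $|\zeta|\le r$, the map $\tau_n\mapsto\tau_{n+1}$ defined by
(\ref{ric}) has derivative close to $\zeta^2$ near $0$, hence of modulus at most $r$.
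Since $\tau_n\to0$, the distance $\delta_n$ from $\tau_n$ to the $M$th partial sum
satisfies $\delta_{n+1}\le r\delta_n+O(n^{-M})$. Thus $\delta_n=O(n^{-M})$. Finally,
$\log F_n=\sum_{k>n}\log(1+\tau_k)$.
\end{proof}

Fix $\rho>1$ so that $\log h$ is analytic near the closed elliptic region $\cE$
bounded by $|\varphi(z)|=\rho$. Let $\cA$ be the Banach algebra of functions
continuous on $\cE$ and analytic inside.

\begin{lemma}\label{Lmom}
For $j,l\in\{0,1\}$, the functionals
\[
 L_n^{jl}f=\frac1{\kappa_{n-1}}\int_{-1}^1fQ_{n-j}Q_{n-l}\,w_0\,dy
\]
have expansions in the dual space of $\cA$, with limits
$\frac1{2\pi}\int_{-\pi}^\pi f(\cos t)\cos((j-l)t)\,dt$.
\end{lemma}

\begin{proof}
Let $G_n^{jl}(z)$ be the above integral with $f(y)=1/(z-y)$. By Cauchy's formula,
$L_n^{jl}f=\frac1{2\pi i}\oint_{\partial\cE}fG_n^{jl}\,dz$. So it suffices to show
that $G_n^{jl}$ has an expansion on $\partial\cE$ with limit
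$\zeta^{|j-l|}(z^2-1)^{-1/2}=2\zeta^{1+|j-l|}/(1-\zeta^2)$.

Put $R_k(z)=\int Q_k(y)w_0(y)\,dy/(z-y)$. The quotient $(Q_k(z)-Q_k(y))/(z-y)$ is a
polynomial in $y$ with leading term $2^ky^{k-1}$. Orthogonality therefore gives
\begin{gather*}
 \kappa_{n-1}G_n^{00}=Q_nR_n,\qquad \kappa_{n-1}G_n^{11}=Q_{n-1}R_{n-1},\\
 \kappa_{n-1}G_n^{01}=Q_{n-1}R_n=Q_nR_{n-1}-2\kappa_{n-1}.
\end{gather*}
With $g_n=G_n^{01}$ and $r_n=Q_{n-1}/Q_n=\zeta(1+\tau_n^0)$, this means that
$G_n^{00}=g_n/r_n$ and $G_n^{11}=r_n(g_n+2)$. Since
$\kappa_{n-1}G_n^{00}=\kappa_nG_{n+1}^{11}$, we get
\[
 g_n=(1+\epsilon_n^0)\,r_nr_{n+1}\,(g_{n+1}+2).
\]
The factor in front has an expansion with limit $\zeta^2$, by Lemma \ref{Lric}. So
this recurrence has a formal solution, beginning with $2\zeta^2/(1-\zeta^2)$. The
distance $\delta_n$ from $g_n$ to the $M$th partial sum is bounded, by the
Cauchy--Schwarz inequality, and $\delta_n\le\rho^{-1}\delta_{n+1}+O(n^{-M})$.
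Iterating gives $\delta_n=O(n^{-M})$. Hence $g_n$, $G_n^{00}$ and $G_n^{11}$ have
expansions with the required limits.
\end{proof}

\section{The integral equation}

The \emph{symbol} of a pair $(u,v)\in\cA^2$ is the function
\[
 f(\zeta)=u(x)+\zeta v(x),\qquad x=\tfrac12(\zeta+\zeta^{-1}),\qquad
 \rho^{-1}\le|\zeta|\le\rho .
\]
Every function continuous on this annulus and analytic inside is the symbol of
exactly one pair, namely
\begin{equation}\label{v}
 v=\frac{f(\zeta)-f(1/\zeta)}{\zeta-\zeta^{-1}},\qquad u=f-\zeta v .
\end{equation}
Let $\log h=\sum_{k\ge0}\ell_kT_k$ be the Chebyshev series of $\log h$, and put
\[
 \Phi(\zeta)=\exp\Big(-\tfrac12\sum_{k\ge1}\ell_k\zeta^k\Big).
\]
This function is analytic and has no zeros in $|\zeta|\le\rho$. We have
$T_k(x)=(\zeta^k+\zeta^{-k})/2$, and replacing $\log w$ by $T_k$ in the exponent of
$D$ gives $\zeta^k/2$. Hence
\begin{equation}\label{Phi}
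 h(x)\Phi(\zeta)\Phi(1/\zeta)=e^{\ell_0},\qquad
 D=\frac{e^{\ell_0/2}D^0}{\Phi},\qquad D_\infty=2^{-\sigma/2}e^{\ell_0/2}.
\end{equation}

\begin{proposition}\label{main}
There are $u_n,v_n\in\cA$, real on $[-1,1]$, such that
\begin{equation}\label{transfer}
 2^n\pi_n=u_nQ_n+v_nQ_{n-1}\qquad\text{on }\cE .
\end{equation}
The pair $(u_n,v_n)$ has an expansion in $\cA^2$, and its limit has symbol $\Phi$.
\end{proposition}

\begin{proof}
\emph{The equation.} The orthogonal projection in $L^2(w_0)$ onto the polynomials
of degree less than $n$ has the Christoffel--Darboux kernel
\[
 K_n(x,y)=\frac{Q_n(x)Q_{n-1}(y)-Q_{n-1}(x)Q_n(y)}{2\kappa_{n-1}(x-y)} .
\]
It sends $q=2^n\pi_n$ to $q-Q_n$, and it sends $hq$ to $0$. This gives Korous's
identity
\begin{equation}\label{korous}
 q(x)=Q_n(x)+\int_{-1}^1K_n(x,y)\Big(1-\frac{h(y)}{h(x)}\Big)q(y)w_0(y)\,dy .
\end{equation}
The function $k(x,y)=(1-h(y)/h(x))/(x-y)$ is analytic near $\cE\times\cE$. By
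(\ref{korous}), the relation (\ref{transfer}) holds with
\[
 \binom{u_n(x)}{v_n(x)}=\binom10+\frac1{2\kappa_{n-1}}\int_{-1}^1k(x,y)\,q(y)
 \binom{Q_{n-1}(y)}{-Q_n(y)}w_0(y)\,dy .
\]
Now substitute (\ref{transfer}) for $q$ in this integral. The result is
\begin{equation}\label{fred}
 (I-\cK_n)\binom{u_n}{v_n}=\binom10,
\end{equation}
where $\cK_n$ is the operator on $\cA^2$ given by
\[
 \cK_n\binom uv(x)=\frac12
 \begin{pmatrix}L_n^{01}&L_n^{11}\\-L_n^{00}&-L_n^{01}\end{pmatrix}
 \binom{k(x,\cdot)u}{k(x,\cdot)v}.
\]

\emph{The limit operator.} By Lemma \ref{Lmom}, $\cK_n$ has an expansion in operator
norm. Its limit $\cK$ is compact by the Arzel\`a--Ascoli theorem, because $k$ is
uniformly continuous. Let $(u,v)$ have symbol $f$, and write $\eta=e^{it}$ and
$y=\cos t$. The same lemma gives
\[
 \cK\binom uv(x)=\frac1{4\pi}\int_{-\pi}^\pi k(x,y)f(\eta)\binom{\eta^{-1}}{-1}dt .
\]
For $\rho^{-1}<|\zeta|<1$ we have
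\[
 \frac{\eta^{-1}-\zeta}{2(x-y)}=\frac\zeta{\eta-\zeta}=\sum_{j\ge1}\zeta^j\eta^{-j}.
\]
So the symbol of $\cK(u,v)$ is $Pf-h^{-1}P(hf)$, where $P$ keeps the strictly
positive powers in a Laurent series and $h$ stands for $h((\zeta+\zeta^{-1})/2)$.
In other words, $I-\cK$ acts on symbols by
\begin{equation}\label{limit}
 f\longmapsto(f-Pf)+h^{-1}P(hf).
\end{equation}

\emph{Invertibility.} Suppose that (\ref{limit}) sends $f$ to $0$, and let $g=f-Pf$.
Then $hg=-P(hf)$ contains only positive powers, while $g$ contains none. Hence
$\int h|g|^2\,dt=0$ on the unit circle, where $h>0$, and so $g=0$. Now $f$ contains
only positive powers and $hf$ contains none, so $f=0$ for the same reason. By the
Fredholm alternative, $I-\cK$ is invertible.

The Neumann series in $(I-\cK)^{-1}(\cK_n-\cK)$ now shows that $(I-\cK_n)^{-1}$
exists for large $n$ and has an expansion. By (\ref{fred}), so has $(u_n,v_n)$.
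Finally $\Phi-P\Phi=1$, and $P(h\Phi)=0$ by (\ref{Phi}). Thus (\ref{limit}) sends
$\Phi$ to $1$, the symbol of $(1,0)$, and this identifies the limit.
\end{proof}

\section{Proof of Theorems \ref{Tout}, \ref{Tgamma}, and \ref{Trec}}

\subsection{Existence of the expansions}

Let $\Phi_n$ be the symbol of $(u_n,v_n)$, and let $\Theta_n=F_n/F_n^0$. Divide
(\ref{transfer}) by $Q_n$, and use (\ref{Phi}) and $Q_{n-1}/Q_n=\zeta(1+\tau_n^0)$.
This gives
\begin{equation}\label{key}
 \Phi\,\Theta_n=\Phi_n+\zeta v_n\tau_n^0,\qquad\rho^{-1}\le|\zeta|<1 .
\end{equation}
By Proposition \ref{main} and Lemma \ref{Lric}, $F_n=\Theta_nF_n^0$ has an expansion
with limit $1$ on every circle $|\zeta|=r\in[\rho^{-1},1)$. By the maximum principle,
the coefficients extend analytically to the disk $|\zeta|\le r$, and the expansion
holds there. This is the expansion of Theorem \ref{Tout}.

Since $\tau_n(0)=0$, equation (\ref{ric}) gives, as $\zeta\to0$,
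\begin{equation}\label{taylor}
 \log F_n-\log F_{n+1}=2b_n\zeta+(\epsilon_n+2b_n^2)\zeta^2+O(\zeta^3).
\end{equation}
The left side has an expansion and is $O(n^{-2})$. The same is then true of $b_n$
and $\epsilon_n$, which gives the expansions of Theorem \ref{Trec}. Lemma \ref{Lric}
now applies to $w$ and shows that $\Pi_k\in\cR$. Also $\Pi_k$ vanishes at $\zeta=0$,
because $F_n(0)=1$.

Next, by (\ref{transfer}), Lemma \ref{Lmom} and (\ref{Phi}),
\[
 \frac{4^n}{\gamma_n^2\kappa_{n-1}}
 =\frac1{\kappa_{n-1}}\int_{-1}^1h\,(u_nQ_n+v_nQ_{n-1})^2w_0\,dx
 \longrightarrow\frac1{2\pi}\int_{-\pi}^\pi h\,\Phi(e^{it})\Phi(e^{-it})\,dt=e^{\ell_0}.
\]
Hence $\sqrt\pi D_\infty2^{-n}\gamma_n\to1$. Since $a_k=\gamma_{k-1}/\gamma_k$, it
follows that
\begin{equation}\label{gam}
 \log\big(\sqrt\pi D_\infty2^{-n}\gamma_n\big)=\tfrac12\sum_{k>n}\log(1+\epsilon_k),
\end{equation}
which gives the expansion of Theorem \ref{Tgamma}.

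\subsection{Determination of the coefficients}

As in \cite[\S8]{KMVV}, the coefficients are found by taking principal parts, but
here the functions are scalar. For $f$ meromorphic near $\zeta=\pm1$, let $\cP f$ be
the unique element of $\cR$ that vanishes at $0$ and has the same principal parts
at $\pm1$ as $f$. The coefficients of $\Theta_n-1$ lie in $\cR$ and vanish at $0$,
while those of $\Phi_n/\Phi$ are analytic at $\pm1$. So (\ref{key}) gives, term by
term,
\begin{equation}\label{algo}
 \Theta_n=1+\cP\big(\zeta v_n\tau_n^0/\Phi\big),\qquad
 \Phi_n=\Phi\Theta_n-\zeta v_n\tau_n^0 .
\end{equation}
Because $\tau_n^0=O(n^{-2})$, the terms of $v_n$ up to order $k-2$ determine those of
$\Theta_n$ and $\Phi_n$ up to order $k$, and then those of $u_n$ and $v_n$ by
(\ref{v}). Together with (\ref{taylor}) and (\ref{gam}), this recursion computes all
coefficients. We carry out the first steps.

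\subsubsection*{The Jacobi terms}

By (\ref{ric}) and (\ref{jac}),
\[
 \tau^0_{n+1}-\zeta^2\tau_n^0
 =-\sum_\pm m_\pm\big[(\zeta^2\pm\zeta)N^{-2}\mp\zeta N^{-3}\big]+O(n^{-4}).
\]
Comparing the terms in $N^{-2}$ and $N^{-3}$, and then summing over the index, we get
\begin{align}
 \tau_n^0&=-\sum_\pm m_\pm\big[X_\pm N^{-2}+X_\pm(1+X_\pm)N^{-3}\big]+O(n^{-4}),
 \label{tau0}\\
 \log F_n^0&=-\sum_\pm m_\pm\big[X_\pm N^{-1}+\tfrac12X_\pm^2N^{-2}\big]+O(n^{-3}).
 \label{F0}
\end{align}

\subsubsection*{The effect of $h$}

By (\ref{algo}), $\Theta_n$, $\Phi_n$ and $v_n$ have no term in $n^{-1}$. Therefore
$\log\Theta_n=\cP(\Lambda\tau_n^0)+O(n^{-4})$, where $\Lambda=\lim\zeta v_n/\Phi$.
From (\ref{v}),
\[
 \Lambda=\zeta\,\frac{1-\exp\big(\frac12(\zeta-\zeta^{-1})c(z)\big)}{\zeta-\zeta^{-1}},
 \qquad c(z)=\sum_{k\ge1}\ell_kU_{k-1}(z),
\]
with $U_{k-1}(z)=(\zeta^k-\zeta^{-k})/(\zeta-\zeta^{-1})$ the Chebyshev polynomial of
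the second kind. This is the polynomial part of $T_k(z)(z^2-1)^{-1/2}$ at infinity,
so $c(1)=c_0$ and $c(-1)=d_0$. Since $z\mp1$ vanishes to second order at
$\zeta=\pm1$,
\[
 \Lambda=-t_\pm+(t_\pm+t_\pm^2)(1\mp\zeta)+O\big((1\mp\zeta)^2\big).
\]
As $1+X_\pm=1/(1\mp\zeta)$, it follows that
\[
 \cP(\Lambda X_\pm)=-t_\pm X_\pm,\qquad
 \cP\big(\Lambda X_\pm(1+X_\pm)\big)=t_\pm^2X_\pm-t_\pm X_\pm^2 .
\]
With (\ref{tau0}) we obtain
\begin{equation}\label{Theta}
 \log\Theta_n=\sum_\pm m_\pm\big[t_\pm X_\pm N^{-2}
 +(t_\pm X_\pm^2-t_\pm^2X_\pm)N^{-3}\big]+O(n^{-4}).
\end{equation}
The sum of (\ref{F0}) and (\ref{Theta}) is
\[
 \log F_n=-\frac1n\sum_\pm m_\pm X_\pm
 +\frac1{n^2}\sum_\pm m_\pm\big(\nu_\pm X_\pm-\tfrac12X_\pm^2\big)+O(n^{-3}).
\]
Exponentiating gives $\Pi_1$ and $\Pi_2$. This completes the proof of
Theorem \ref{Tout}.

\subsubsection*{Recurrence and leading coefficients}

The remainder in (\ref{Theta}) has an expansion, so it contributes $O(n^{-5})$ to
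$\log\Theta_n-\log\Theta_{n+1}$. Subtract (\ref{taylor}) for $w_0$ from
(\ref{taylor}) for $w$, and use $X_\pm=\pm\zeta+\zeta^2+O(\zeta^3)$. The coefficients
of $\zeta$ and $\zeta^2$ give in turn
\begin{align*}
 2(b_n-b_n^0)&=\sum_\pm\pm m_\pm\big[2t_\pm N^{-3}-3(t_\pm+t_\pm^2)N^{-4}\big]+O(n^{-5}),\\
 \epsilon_n-\epsilon_n^0&=\sum_\pm m_\pm\big[2t_\pm N^{-3}-3t_\pm^2N^{-4}\big]+O(n^{-5}).
\end{align*}
To this order, the effect is to shift $N$ to $N+t_\pm=n+\nu_\pm$ in (\ref{jac}):
\begin{align*}
 2b_n&=-\sum_\pm\frac{\pm m_\pm}{(n+\nu_\pm)(n+\nu_\pm+1)}+O(n^{-5}),\\
 \epsilon_n&=-\sum_\pm\frac{m_\pm}{(n+\nu_\pm)^2-\frac14}
 +\frac{(m_+-m_-)^2}{4n^4}+O(n^{-5}).
\end{align*}
Expanding $b_n$ and $a_n=\frac12+\frac14\epsilon_n-\frac1{16}\epsilon_n^2+O(n^{-6})$
gives the six coefficients in Theorem \ref{Trec}. The sum in (\ref{gam}) telescopes
to $-\frac12\sum_\pm m_\pm/(n+\nu_\pm+\frac12)+O(n^{-3})$, which gives $\Gamma_1$ and
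$\Gamma_2$. Theorems \ref{Tgamma} and \ref{Trec} are proved. \qed

\section{Proof of Theorems \ref{Tbulk} and \ref{Tedge}}

The identity (\ref{transfer}) holds on the whole interval, so all we need is the
Bessel expansion of the Jacobi polynomials. Such expansions are classical, see
\cite{FW} and \cite[Chapter 12]{Olver}. We include a proof by Olver's method, because
we need the argument $n\theta$ and the full range $\alpha,\beta>-1$. We quote
Hankel's expansions \cite[Chapter 7]{Olver}: for $t>0$ and
$\omega=t-\alpha\pi/2-\pi/4$,
\begin{equation}\label{hankel}
 J_\alpha(t)=\sqrt{\tfrac2{\pi t}}\,\mathrm{Re}\big(H_0(t)e^{i\omega}\big),\qquad
 J_\alpha'(t)=\sqrt{\tfrac2{\pi t}}\,\mathrm{Re}\big(iH_1(t)e^{i\omega}\big),
\end{equation}
where $H_0$ and $H_1$ have asymptotic series in $1/t$ that begin with $1$.

\begin{lemma}\label{Lbes}
Let $0<\theta_0<\pi$, $j\in\{0,1\}$ and $s=(\sigma+1)/2-j$. On $(0,\theta_0]$,
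\[
 \sqrt{w_0(\cos\theta)\sin\theta}\;Q_{n-j}(\cos\theta)=2^{-\sigma/2}\sqrt{\pi n\theta}\,
 \big(C_nJ_\alpha(n\theta)+S_nJ_\alpha'(n\theta)\big),
\]
where $C_n(\theta)$ and $S_n(\theta)/\theta$ are real and have expansions, and
$C_n+iS_n\to e^{is\theta}$.
\end{lemma}

\begin{proof}
Put $\mu=2\alpha+1>-1$ and
\[
 y(\theta)=\Big(\frac{\sin(\theta/2)}{\theta/2}\Big)^{\alpha+1/2}
 \Big(\cos\frac\theta2\Big)^{\beta+1/2}\frac{Q_{n-j}(\cos\theta)}{Q_{n-j}(1)},\qquad
 \cJ(t)=\Gamma(\alpha+1)\Big(\frac2t\Big)^\alpha J_\alpha(t).
\]
Both functions are even, analytic, and equal to $1$ at $0$. Bessel's equation is
$\cJ''+\mu\cJ'/t+\cJ=0$, and Jacobi's equation \cite[(4.24.2)]{Szego} is
\[
 \mathcal Ly:=y''+\frac\mu\theta y'+\big((n+s)^2+V\big)y=0,
\]
where
\[
 V=\big(\tfrac14-\alpha^2\big)\Big(\frac1{4\sin^2(\theta/2)}-\frac1{\theta^2}\Big)
 +\frac{\frac14-\beta^2}{4\cos^2(\theta/2)}
\]
is even and analytic on $(-\pi,\pi)$.

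\emph{Formal solution.} For $\tilde y=C\cJ(n\theta)+S\cJ'(n\theta)$ we compute
\begin{align*}
 \mathcal L\tilde y={}&\big[2n(sC-S')+C''+\mu C'/\theta+(s^2+V)C\big]\cJ(n\theta)\\
 &+\big[2n(C'+sS)+S''-\mu(S/\theta)'+(s^2+V)S\big]\cJ'(n\theta).
\end{align*}
Both brackets vanish for formal series $C=\sum C^{(k)}n^{-k}$ and
$S=\sum S^{(k)}n^{-k}$, constructed as follows. Take $C^{(0)}=\cos s\theta$ and
$S^{(0)}=\sin s\theta$. Each later pair solves an inhomogeneous first order system
with constant coefficients, and we give it zero initial values. By induction,
$C^{(k)}$ is even, $S^{(k)}$ is odd, and both are analytic on $(-\pi,\pi)$.

\emph{Error estimate.} The functions $\cJ(t)$ and $t\cJ'(t)$ have no common zero for
$t\ge0$, and by (\ref{hankel}), $|\cJ|+|\cJ'|$ is comparable to $t^{-\mu/2}$ at
infinity. So on $(0,\theta_0]$,
\begin{equation}\label{Jbd}
 |\cJ(n\theta)|+|\cJ'(n\theta)|=O(n^{1/2}),\qquad
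 |\cJ(n\theta)|+\theta|\cJ'(n\theta)|\ge\const\cdot n^{-1-|\mu|/2}.
\end{equation}
Form $\tilde y$ with the terms $k\le M$, and let $e=y-\tilde y$. Then $e$ is even and
analytic, $e(0)=0$, and
\[
 g:=e''+\frac\mu\theta e'+(n+s)^2e=-Ve+O(n^{1/2-M}).
\]
Let $\lambda=\min(\mu,0)>-1$ and $H=\theta^\lambda(e'^2+(n+s)^2e^2)^{1/2}$, so that
$H(0+)=0$. Since $\lambda\le\mu$ and $\lambda\le0$, differentiation gives
$(H^2)'\le2\theta^{2\lambda}e'g\le2H\theta^\lambda|g|$. Hence
\[
 H(\theta)\le\const\Big(\int_0^\theta H+n^{1/2-M}\theta^{\lambda+1}\Big).
\]
Gronwall's inequality gives $H=O(n^{1/2-M}\theta^{\lambda+1})$, and so $e=O(n^{-M})$
uniformly.

\emph{Conclusion.} By Borel's lemma, choose real functions $\tilde C_n$ and
$\tilde S_n/\theta$ that have the formal series $C$ and $S/\theta$ as expansions. Then
$y-\tilde C_n\cJ(n\theta)-\tilde S_n\cJ'(n\theta)$ is $O(n^{-M})$ for every $M$. By the
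lower bound in (\ref{Jbd}), this error can be absorbed in $\tilde C_n$ and
$\tilde S_n/\theta$ without changing their expansions. We then have
\[
 y=\Gamma(\alpha+1)\Big(\frac2{n\theta}\Big)^\alpha
 \Big[\Big(\tilde C_n-\frac{\alpha\tilde S_n}{n\theta}\Big)J_\alpha(n\theta)
 +\tilde S_nJ_\alpha'(n\theta)\Big].
\]
The left side in the lemma equals
$2^{(\beta-\alpha)/2}\theta^{\alpha+1/2}Q_{n-j}(1)\,y$. Now
$Q_n(1)=4^n\binom{n+\alpha}n/\binom{2n+\sigma}n$, so by Stirling's series
$2^\sigma\Gamma(\alpha+1)Q_{n-j}(1)/(\sqrt\pi\,n^{\alpha+1/2})$ has an expansion with
limit $1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tedge}]
Since $\mathrm{p.v.}\int_{-1}^1T_k(t)(1-t^2)^{-1/2}(t-x)^{-1}dt=\pi\sin k\theta/\sin\theta$,
we have
\[
 \chi_1=\tfrac12(\sigma+1)\theta+\tfrac12\sum_{k\ge1}\ell_k\sin k\theta,\qquad
 \chi_2=\chi_1-\theta .
\]
Insert Lemma \ref{Lbes}, for $j=0$ and $j=1$, in (\ref{transfer}). By (\ref{Phi}),
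\begin{equation}\label{onint}
 2^n\sqrt{w(x)\sin\theta}\;\pi_n(x)=D_\infty\sqrt{\pi n\theta}\,
 \big(\widehat C_nJ_\alpha(n\theta)+\widehat S_nJ_\alpha'(n\theta)\big),
\end{equation}
where $\widehat C_n$ and $\widehat S_n/\theta$ are real and have expansions on
$(0,\theta_0]$. By Proposition \ref{main},
\[
 \widehat C_n+i\widehat S_n\longrightarrow
 e^{-\ell_0/2}\sqrt{h(x)}\;e^{i(\sigma+1)\theta/2}\,\Phi(e^{-i\theta})=e^{i\chi_1}.
\]
Write $\widehat C_n+i\widehat S_n=\widehat E_{1,n}e^{i\chi_1}+\widehat E_{2,n}e^{i\chi_2}$
with real coefficients, that is,
\[
 \widehat E_{1,n}=\frac{\widehat S_n\cos\chi_2-\widehat C_n\sin\chi_2}{\sin\theta},\qquad
 \widehat E_{2,n}=\frac{\widehat C_n\sin\chi_1-\widehat S_n\cos\chi_1}{\sin\theta}.
\]
As $\chi_1,\chi_2=O(\theta)$, these have expansions on $(0,\theta_0]$, with limits $1$
and $0$. Take $\cos\theta_0=1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tbulk}]
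By (\ref{hankel}) with $t=n\theta$, the right side of (\ref{onint}) equals
$\sqrt2D_\infty\mathrm{Re}(Z_ne^{i\omega})$, where
$Z_n=\widehat C_nH_0(n\theta)+i\widehat S_nH_1(n\theta)$. On a compact subset of
$0<\theta<\pi$, $Z_n$ has an expansion with limit $e^{i\chi_1}$. Write
$Z_n=E_{1,n}e^{i\chi_1}+E_{2,n}e^{i\chi_2}$ with real coefficients as before. Since
$\omega+\chi_{1,2}=(n\pm\frac12)\theta+\psi-\frac\pi4$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CD} T.O. Conway and P. Deift, Asymptotics of polynomials orthogonal with
respect to a logarithmic weight, SIGMA 14 (2018), 056; arXiv:1711.01590.

\bibitem{DHO} A. Dea\~no, D. Huybrechs and P. Opsomer, Construction and
implementation of asymptotic expansions for Jacobi-type orthogonal polynomials,
Adv. Comput. Math. 42 (2016), 791--822; arXiv:1502.07191.

\bibitem{FW} C.L. Frenzen and R. Wong, A uniform asymptotic expansion of the Jacobi
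polynomials with error bounds, Canad. J. Math. 37 (1985), 979--1007.

\bibitem{KMVV} A.B.J. Kuijlaars, K.T-R McLaughlin, W. Van Assche and M. Vanlessen,
The Riemann--Hilbert approach to strong asymptotics for orthogonal polynomials on
$[-1,1]$, Adv. Math. 188 (2004), 337--398; arXiv:math/0111252.

\bibitem{MN} A. M\'at\'e and P. Nevai, Asymptotics for solutions of smooth recurrence
equations, Proc. Amer. Math. Soc. 93 (1985), 423--429.

\bibitem{MC} C. Min and Y. Chen, Semi-classical Jacobi polynomials, Hankel
determinants and asymptotics, arXiv:2111.05104.

\bibitem{Nut} J. Nuttall, Pad\'e polynomial asymptotics from a singular integral
equation, Constr. Approx. 6 (1990), 157--166.

\bibitem{Olver} F.W.J. Olver, Asymptotics and Special Functions, Academic Press,
New York, 1974.

\bibitem{Pio} M. Piorkowski, Riemann--Hilbert theory without local parametrix
problems: applications to orthogonal polynomials, arXiv:1910.00564.

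\bibitem{Szego} G. Szeg\H{o}, Orthogonal Polynomials, 4th edition, Amer. Math. Soc.,
Providence, 1975.

\bibitem{Yat} M.L. Yattselev, On smooth perturbations of Chebysh\"ev polynomials and
$\bar\partial$-Riemann--Hilbert method, arXiv:2202.10374.

\end{thebibliography}

\end{document}
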